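# Wormholes with ordinary matter in hybrid metric-Palatini gravity: an existence criterion and a sharp size bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known static wormholes of the hybrid theory $R+f(\mathcal R)$ need exotic matter somewhere, or rely on a scalar potential that is set to zero or fitted to the metric. Here $f$ is prescribed. For analytic $f$ with $f(0)=0$ and $-1<f'(0)\neq0$, we prove that static, spherical, asymptotically flat wormholes with non-exotic matter exist if and only if $f$ is nonlinear and $f'(0)>0$. They can then be chosen smooth, with any throat radius, exactly Schwarzschild ends, and matter obeying all four energy conditions everywhere. We next prescribe the matter as well, and prove that a magnetic Born-Infeld field supports wormholes. For weak nonlinearity, the sharp bound on the throat radius of reflection-symmetric solutions near the vacuum is $\sqrt3/(2m)$, where $m$ is the scalar mass.

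## I. Introduction

In general relativity, a static traversable wormhole requires matter that violates the null energy condition (NEC) [1]. Hybrid metric-Palatini gravity [2] adds a function $f(\mathcal R)$ of the Palatini curvature to the Einstein-Hilbert term. It thereby acquires a scalar $\phi=f'(\mathcal R)$, which is compatible with local tests, even when light, if its background value is small.

Capozziello, Harko, Koivisto, Lobo and Olmo [3] showed that in this theory matter can obey the NEC at a throat. Their asymptotically flat example needs $\phi>2$ there, and it violates the NEC farther out, where $\rho+p_r\propto-r_0/r^3$. Moreover, its potential $V(\phi)$ has a non-monotonic derivative, so it does not come from a single-valued $f$.

Vacuum [4] and electrovacuum [5,6] wormholes were later obtained in the scalar-tensor representation, with $V\equiv0$ or with $V$ reconstructed from a chosen metric. The choice $V\equiv0$ leaves $\phi$ free while forcing $\mathcal R=0$, so $\phi$ is no longer $f'(\mathcal R)$. In the wormholes of [4], $\phi$ also passes through zero, where the independent connection is singular. The NEC has been satisfied everywhere by evolving geometries [7], and by static ones in the larger class $f(R,\mathcal R)$, using a thin shell with anti-de Sitter ends [8] or a double layer [9]. To our knowledge, it has remained open which functions $f$ admit a smooth, static, asymptotically flat wormhole without exotic matter.

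In this paper we answer that question (Theorem 1). We then address the problem, raised in [3], of solving the field equations for a specified physical source (Theorem 2). Both constructions use an idea of Maldacena, Milekhin and Popov [10], namely that a long $AdS_2\times S^2$ throat is held open by very little negative null energy. In [10] that energy is quantum. Here it is supplied by the Palatini term.

## II. Hybrid metric-Palatini gravity

We set $8\pi G=1$ and write $u\equiv\mathcal R$. The action $\frac12\int\sqrt{-g}\,[R+f(\mathcal R)]\,d^4x+S_m$ gives [2]

$$
G_{\mu\nu}+\phi\,\mathcal R_{\mu\nu}-\tfrac12 f g_{\mu\nu}=T_{\mu\nu},\qquad
\hat\nabla_\alpha\!\left(\sqrt{-g}\,\phi\, g^{\mu\nu}\right)=0,\qquad \phi=f'(u). \tag{1}
$$

Throughout, $f$ is smooth, $f(0)=0$ so that Minkowski space is a solution, and $\phi_0\equiv f'(0)\ne0$. As in [3], we assume $1+\phi>0$. A parallel density that vanishes at one point vanishes everywhere. Hence $\phi$ has a fixed sign whenever the connection is smooth, and the connection is then the Levi-Civita connection of $\phi g$.

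For $\phi>0$ we pass to the Einstein frame $\tilde g=(1+\phi)g$, following [4]:

$$
\phi=\tan^2\psi,\qquad g=\cos^2\!\psi\;\tilde g,\qquad \phi g=\sin^2\!\psi\;\tilde g,\qquad \tilde T^\mu{}_\nu=\cos^4\!\psi\;T^\mu{}_\nu ,
$$

with $0<\psi<\pi/2$. The tensors $T$ and $\tilde T$ obey the same energy conditions. Define

$$
U=\tfrac12\cos^4\!\psi\,(u\phi-f),\qquad Y=4U-u\cos^2\psi=\cos^4\!\psi\,[(\phi-1)u-2f]. \tag{2}
$$

The left side of the metric equation is $G_{\mu\nu}[g]+\phi\,G_{\mu\nu}[\phi g]+\frac12(u\phi-f)g_{\mu\nu}$. The conformal transformation laws turn this equation, and the definition $u=g^{\mu\nu}\mathcal R_{\mu\nu}$, into

$$
\tilde G_{\mu\nu}=\tilde T_{\mu\nu}-6\,\partial_\mu\psi\,\partial_\nu\psi+\left[3(\partial\psi)^2-U\right]\tilde g_{\mu\nu}, \tag{3}
$$

$$
\tilde R+6(\partial\psi)^2-6\cot\psi\,\tilde\Box\psi=u\cos^2\psi . \tag{4}
$$

Given (3), Eq. (4) is equivalent to

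$$
6\,\tilde\Box\psi=\tan\psi\,(Y-\tilde T). \tag{5}
$$

No inversion of $f'$ has been used. Any pair $(\tilde g,u)$ satisfying (4) solves (1), with a stress tensor that is defined by (3) and conserved by diffeomorphism invariance. Note also that

$$
Y=-u\cos^2\psi_0+O(u^2),\qquad \tan^2\psi_0=\phi_0. \tag{6}
$$

## III. Wormholes in hybrid metric-Palatini gravity

Consider static, spherically symmetric fields with

$$
d\tilde s^2=-A(x)\,dt^2+\frac{dx^2}{A(x)}+r^2(x)\,d\Omega^2,\qquad x\in\mathbb R . \tag{7}
$$

By a *wormhole* we mean a smooth solution with $A>0$ and $r>0$ that is asymptotically flat at both ends. That is, as $x\to\pm\infty$, the functions $A$ and $|r'|$ have positive limits, $Ar'^2\to1$, $u\to0$, $\phi-\phi_0=O(r^{-1})$ and $\phi'=O(r^{-2})$. The physical areal radius is $r\cos\psi$.

With $\tilde T^\mu{}_\nu={\rm diag}(-\tilde\rho,\tilde p_r,\tilde p_t,\tilde p_t)$, Eq. (3) reads

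$$
2Ar''/r=6A\psi'^2-(\tilde\rho+\tilde p_r), \tag{8}
$$

$$
Ar'^2+rr'A'=1+r^2(\tilde p_r-U-3A\psi'^2), \tag{9}
$$

$$
(r^2A')'+2Arr''=2r^2(\tilde p_t-U+3A\psi'^2). \tag{10}
$$

Equation (4) becomes

$$
A''+\frac{4A'r'}{r}+\frac{4Ar''}{r}+\frac{2(Ar'^2-1)}{r^2}-6A\psi'^2+6\cot\psi\,\frac{(r^2A\psi')'}{r^2}=-u\cos^2\psi . \tag{11}
$$

For given $r(x)$ and $u(x)$, this is a regular linear equation for $A$, as in the inverse method of [11]. Unlike in that method, the potential is fixed.

The null, weak, strong and dominant energy conditions all follow from

$$
\tilde p_r\le0\le\tilde p_t,\qquad \tilde\rho+\tilde p_r\ge\max(0,\tilde T). \tag{12}
$$

Indeed, $\tilde T=(\tilde\rho+\tilde p_r)-2(\tilde\rho-\tilde p_t)$, so (12) gives $-\tilde\rho\le\tilde p_r\le0\le\tilde p_t\le\tilde\rho$.

**Theorem 1.**

*(i) If $\phi_0<0$, or if $f$ is linear, there is no wormhole whose matter obeys the NEC.*

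*(ii) Let $\phi_0>0$, and suppose that there is no interval $[0,u_0]$, $u_0>0$, on which $f$ is linear. Then for all $r_0>0$ and $\delta>0$ there is a wormhole with the following properties.*

- *It has a single throat, of areal radius $r_0$.*
- *Its matter obeys all four energy conditions everywhere.*
- *$\phi>0$ and $|\phi-\phi_0|<\delta$ everywhere.*
- *Outside a bounded range of $x$, $T_{\mu\nu}=0$, $\phi=\phi_0$, and $g$ is the Schwarzschild metric with positive mass.*

For analytic $f$, and for $f$ with $f''(0)\neq0$, the two cases are exhaustive.

Part (i) is the Bronnikov-Starobinsky argument [12], combined with the fixed sign of $\phi$. If $\phi_0<0$, then $\phi=-\tanh^2\chi$ everywhere, and (8) holds with $\psi=i\chi$. If $f$ is linear, then $\psi'=0$. In both cases the NEC gives $r''\le0$. A positive concave function on $\mathbb R$ is constant, so there is no wormhole.

Part (ii) is proved in Sec. IV A.

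## IV. Specific examples

### A. Solution I: Arbitrary $f$ and Schwarzschild ends

Choose the unit of length so that $r_0=\cos\psi_0$. This does not affect the hypotheses on $f$. There are arbitrarily small $u_1>0$ with $f''(u_1)\ne0$, and $Y(u_1)<0$ for these by (6). Put $\psi_1=\psi(u_1)$ and $4\Lambda=u_1\cos^2\psi_1$.

We use a second parameter $\eta$, with the sign of $f''(u_1)$. All limits below are taken with $\eta\to0$ first and $u_1\to0$ second. We construct the solution for $x\ge0$ and reflect it.

**Step 1: the throat.** Let $h(x)$ be smooth, even and supported in $[-1,1]$, with $h'<0$ on $(0,1)$ and $h''(0)<0$. Set $u=u_1+\eta h$. Then $\psi$ decreases on $(0,1)$ and $\psi''(0)<0$. Solve

$$
r''=3r\psi'^2,\qquad r(0)=r_0/\cos\psi(0),\qquad r'(0)=0,
$$

and then solve (11) with $A(0)=1$, $A'(0)=0$. The solution is even, and (8) gives $\tilde\rho+\tilde p_r=0$. The areal radius $r\cos\psi$ has a nondegenerate minimum $r_0$ at $x=0$ and increases on $(0,1]$.

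At $\eta=0$ the function $r$ equals the constant $r_1=\cos\psi_0/\cos\psi_1$, and

$$
A=1+(r_1^{-2}-2\Lambda)x^2,\quad \tilde p_r=U-r_1^{-2},\quad \tilde p_t=U+r_1^{-2}-2\Lambda,\quad \tilde T=Y(u_1)<0 .
$$

As $u_1\to0$, we have $r_1\to1$ and $U,\Lambda\to0$. By continuity in $\eta$, the conditions (12) and $A>0$ hold on $[0,1]$, and $A'(1)>0$. The slope $k=r'(1)$ is positive and tends to zero with $\eta$.

**Step 2: the mouth.** For $x\ge1$ keep $u=u_1$, so that $r$ is linear in $x$. The change $x\to r(1)+k(x-1)$, $t\to t/k$, $A\to k^2A$ preserves the form (7) and makes $r=x$. Equations (9)–(11) then give

$$
A=1-\frac{2M}{x}+\frac{q}{x^2}-\frac{\Lambda x^2}{3},\qquad
\tilde p_r=-\tilde\rho=U-\Lambda-\frac q{x^4},\qquad \tilde p_t=U-\Lambda+\frac q{x^4}. \tag{13}
$$

The constants $M$ and $q$ are fixed by the values of $A$ and $A'$ at the starting point. By Step 1 these values are positive, of orders $k^2$ and $k$, and the starting point tends to $x=1$. Hence $M,q\to1$, and $A\to(1-1/x)^2$ with all derivatives.

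The limit function has positive second derivative for $x<3/2$. So $A$ is convex, increasing and positive up to $x=5/4$, and it is positive on $[5/4,2]$ by convergence. Since $\tilde T=Y(u_1)<0$, the conditions (12) hold up to $x=2$.

**Step 3: return to the vacuum value.** On $[2,5]$ set $u=u_1\chi(x)$, where $\chi$ decreases smoothly from $1$ for $x\le3$ to $0$ for $x\ge4$. Let $\zeta\ge0$ be smooth, supported in $(2,5)$, and equal to $1$ on $[3,4]$. Continue $r$ by

$$
r''=-\sqrt{u_1}\,\zeta\,r,
$$

and continue $A$ by (11). In the limit, $r\to x$ and $A\to(1-1/x)^2$ with all derivatives. Therefore $A>0$, $(r\cos\psi)'>0$ and $\tilde p_r<0<\tilde p_t$ on $[2,5]$. Equation (8) gives

$$
\tilde\rho+\tilde p_r=6A\psi'^2+2A\sqrt{u_1}\,\zeta\ge0 .
$$

Outside $[3,4]$ the function $u$ is locally constant, so $\tilde T=Y\le0$. On $[3,4]$, Eq. (5) gives $\tilde T=O(u_1)$, which is smaller than $2A\sqrt{u_1}$. Thus (12) holds.

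Beyond $x=5$ we have $u=0$ and $r$ is linear. The metric is Reissner-Nordström, with new parameters $M$ and $q$ that are again close to $1$.

**Step 4: the Schwarzschild end.** For $u=0$, Eqs. (3) and (5) are the Einstein equations with $\tilde T=0$. Write

$$
d\tilde s^2=-e^{2\gamma}dt^2+\frac{dr^2}{1-2\mu/r}+r^2d\Omega^2 .
$$

Let $n(r)$ decrease smoothly from $q$ for $r\le8$ to $0$ for $r\ge16$. With primes now denoting $d/dr$, impose

$$
\tilde p_r=-\frac n{r^4},\qquad \tilde\rho+\tilde p_r=\frac{-n'}{r^3(1-r\gamma')},\qquad
r\gamma'=\frac{2\mu-n/r}{2(r-2\mu)},\qquad 2\mu'=r^2\tilde\rho . \tag{14}
$$

The last two relations are the $rr$ and $tt$ equations. Together, the four form a first-order equation for $\mu$, with $\mu(8)=M-q/16>0$. The Bianchi identity gives

$$
2\tilde p_t=2\tilde p_r+r\tilde p_r'+(\tilde\rho+\tilde p_r)\,r\gamma'=\tilde\rho-\tilde p_r ,
$$

so $\tilde T=0$, as required.

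As long as $\mu\le2$, we have $r\gamma'\le1/2$, and hence $0\le2\mu'\le q/r^2+|n'|/4$. Integration gives $\mu\le M+3q/32<2$. The solution therefore reaches $r=16$ and satisfies (12). Beyond that radius it is Schwarzschild with mass $\mu(16)>0$.

Each step continues the previous one through a regular differential equation with smooth coefficients, so the whole solution is smooth. Finally, $\phi-\phi_0=O(u_1)$ everywhere. This proves Theorem 1. ∎

### B. Solution II: Born-Infeld wormholes

We now fix the matter Lagrangian to be that of Born and Infeld [13]. For the magnetic field $F=Q\sin\theta\,d\theta\wedge d\varphi$, with $Q>0$, it reduces to

$$
\mathcal L_m=-2\beta^2\left(\sqrt{1+F_{\mu\nu}F^{\mu\nu}/2\beta^2}-1\right),
$$

and the electromagnetic equations hold identically. Put $b=\beta\cos^2\psi$ and $s=\sqrt{1+Q^2/(b^2r^4)}$. Then

$$
r^4\tilde\rho=-r^4\tilde p_r=\frac{2Q^2}{s+1},\qquad r^4\tilde p_t=\frac{2Q^2}{s(s+1)},\qquad -r^4\tilde T=\frac{4Q^2(s-1)}{s(s+1)} . \tag{15}
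$$

This source always satisfies (12).

Assume $\phi_0>0>f''(0)$. The mass of the scalar, read off from (5) in the physical frame, and a radius associated with the charge are

$$
m^2=-\frac{\phi_0(1+\phi_0)}{3f''(0)},\qquad r_Q=\frac{Q}{\sqrt{1+\phi_0}} .
$$

**Theorem 2.**

*(a) If $m\,r_Q<\sqrt3/2$, a reflection-symmetric Born-Infeld wormhole of charge $Q$ exists for all sufficiently large $\beta$. As $\beta\to\infty$, $\phi\to\phi_0$ uniformly and the least areal radius tends to $r_Q$.*

*(b) If $m\,r_Q>\sqrt3/2$, there is a $\delta>0$ such that, for all sufficiently large $\beta$, no reflection-symmetric Born-Infeld wormhole of charge $Q$ has $|\phi-\phi_0|\le\delta$ everywhere.*

*(c) Let $f=\phi_0\mathcal R-a\mathcal R^2$, with $a>0$ and $0<\phi_0\le1/4$. Then a Born-Infeld wormhole with $0<\phi<\phi_0$ exists for every charge in the range $2/\beta\le Q\le3/(4m)$.*

**The equations.** Let $J$ be a closed interval of $\psi$, with right endpoint $\psi_0$, that is covered by a range $[0,u_{\max}]$ on which $f''<0$. Then $u$ is a smooth function of $\psi$ near $J$. Write $w=\psi_0-\psi$, and let $c,C$ denote positive constants. The $u$-derivatives of $u\phi-f$ and $(\phi-1)u-2f$ are $uf''$ and $uf''-(1+\phi)$. Hence, on $J$,

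$$
-Cw^2\le U\le0,\qquad -Cw\le Y\le-cw . \tag{16}
$$

Define the following functions of $(r,\psi)$:

$$
E=\tilde\rho+U,\qquad P=\tilde p_t-U=-E-\tfrac12rE_r>0,\qquad \Sigma=\tfrac16\tan\psi\,(Y-\tilde T)=-\tfrac16E_\psi .
$$

The field equations are

$$
r''=3r\psi'^2,\qquad (r^2A')'=2r^2P,\qquad (r^2A\psi')'=r^2\Sigma, \tag{17}
$$

$$
Ar'^2+rr'A'+3r^2A\psi'^2=1-r^2E . \tag{18}
$$

Differentiation shows that (17) preserves the constraint (18). In terms of $\lambda=\int_0^x dx/r^2$ and $v=1/r$, Eqs. (17) take the form

$$
v_{\lambda\lambda}=-3\psi_\lambda^2\,v,\qquad A_{\lambda\lambda}=2r^4P,\qquad (A\psi_\lambda)_\lambda=r^4\Sigma . \tag{19}
$$

The function

$$
r^2E=2bQ\sqrt{\frac{s-1}{s+1}}+r^2U \tag{20}
$$

decreases strictly with $r$, from $2bQ$ to a nonpositive limit. If $2bQ>1$ on $J$, the equation $r^2E=1$ therefore has a unique simple root $r_c(\psi)$. Set $\sigma(\psi)=\Sigma(r_c(\psi),\psi)$, and note that $\sigma(\psi_0)>0$. A zero of $\sigma$ is an $AdS_2\times S^2$ solution.

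**Lemma.** *Suppose that $2bQ>1$ on $J$ and that $\sigma$ has a zero in $J$. Let $\psi_*$ be the largest zero. If*

$$
s<2\quad\text{and}\quad \Sigma_\psi<\tfrac34P\qquad\text{at }(r_c(\psi_*),\psi_*), \tag{21}
$$

*then there is a reflection-symmetric wormhole with $\psi_*<\psi<\psi_0$.*

*Proof.* We use an overshoot-undershoot argument in the manner of [14]. For $\psi_c\in(\psi_*,\psi_0)$, solve (17) with

$$
\psi=\psi_c,\quad r=r_c(\psi_c),\quad A=1,\quad \psi'=r'=A'=0\qquad\text{at }x=0 .
$$

The solution is even and satisfies (18). Also $\psi''(0)=\sigma(\psi_c)>0$.

For $x>0$, while $\psi\in[\psi_c,\psi_0]$, both $r$ and $A$ increase, and $P$ and $\Sigma$ are bounded. Then $A'$ and $|\psi'|$ are at most $Cx$, so nothing blows up at finite $x$. Exactly one of the following occurs.

- **(O)** $\psi$ reaches $\psi_0$ at a finite point, with $\psi'>0$ before it.
- **(N)** $\psi'$ vanishes at some $x>0$, before $\psi$ reaches $\psi_0$.
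- **(W)** $\psi'>0$ and $\psi<\psi_0$ for all $x>0$.

*1. Cases (O) and (N) are open conditions on $\psi_c$.* In (O) the crossing is transversal. Otherwise $\psi''=\Sigma/A>0$ there, which is incompatible with $\psi'>0$ just before.

In (N) we have $\psi''\le0$ at the first zero of $\psi'$. If $\psi''=0$ there, then $A\psi'''=\Sigma_rr'<0$, because $-\tilde T$ decreases strictly with $r$. This would again make $\psi'$ negative just before. So the zero is simple.

Since $\sigma(\psi_0)>0$, case (O) occurs for $\psi_c$ near $\psi_0$.

*2. Case (W) is a wormhole.* Convexity gives $r\ge c(1+x)$. By (15) and (16), $\Sigma\le-cw+Cr^{-8}$, so

$$
0<r^2A\psi'\le-c\int_0^xr^2w\,dx+C .
$$

Thus $\psi'=O(r^{-2})$ and $\int_0^\infty r^2w\,dx<\infty$. Since $w$ decreases, $w=o(x^{-3})$.

It follows from (17) that $r'=k+O(x^{-2})$ with $k>0$. Also $P=O(r^{-4})$, so $r^2A'=C_1+O(x^{-1})$ with $C_1>0$. Equation (18) now gives

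$$
Ar'^2=1-\frac{kC_1}{r}+O(r^{-2}),\qquad k^2A=1-\frac{kC_1}{r}+O(r^{-2}).
$$

The end is asymptotically flat, with positive mass, and $\psi\to\psi_0$.

*3. Case (N) occurs for $\psi_c$ near $\psi_*$.* Write $r_c=r_c(\psi_c)$ and $\sigma=\sigma(\psi_c)$, so that $\sigma\to0^+$ as $\psi_c\to\psi_*$. By (21), we can fix $\nu\in(0,\frac12)$, $\Pi>0$ and $d\in(0,\psi_0-\psi_*)$ such that

$$
s\le2,\qquad r^4P\ge\Pi,\qquad r^4\Sigma_\psi\le\nu(\nu+1)\Pi
$$

at $(r_c,\psi)$, for all $\psi_c,\psi\in[\psi_*,\psi_*+d]$.

By (15) and (16), $r^4P$ increases with $r$. Likewise $r^4\Sigma$ decreases with $r$ for $r\ge r_c$, because $(s-1)/(s^2+s)$ increases with $s$ for $s<1+\sqrt2$. So, as long as $\psi'>0$ and $\psi\le\psi_*+d$, Eqs. (19) give

$$
A\ge1+\Pi\lambda^2,\qquad (A\psi_\lambda)_\lambda\le\nu(\nu+1)\Pi z,
$$

where

$$
z=\psi-\psi_c+z_0,\qquad z_0=\frac{r_c^4\,\sigma}{\nu(\nu+1)\Pi}.
$$

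With $\xi=\sqrt\Pi\,\lambda$ and $I=\int_0^\xi z\,d\xi$, we obtain

$$
I_{\xi\xi}\le\frac{\nu(\nu+1)}{1+\xi^2}\,I,\qquad I(0)=0,\quad I_\xi(0)=z_0 .
$$

Compare $I$ with $z_0\sinh\xi$ on $[0,1]$, and with $2z_0\xi^{1+\nu}$ on $[1,\infty)$. This gives

$$
z=I_\xi\le3z_0(1+\xi)^\nu . \tag{22}
$$

It remains to bound $\lambda$. Near $x=0$ the vector $Z=(r-r_c,\,r',\,\psi-\psi_c,\,\psi')$ satisfies $|Z'|\le C(|Z|+\sigma)$, uniformly in $\psi_c$. Hence $|Z|\le C\sigma x$, and $\Sigma\ge\sigma/2$ on an interval $[0,x_0]$ independent of $\psi_c$. On this interval $\psi'\ge c\sigma x$, so $r'(x_0)\ge c\sigma^2$. By convexity of $r$, we have $\lambda\le C\sigma^{-2}$ for all $x$. Then (22) yields

$$
\psi-\psi_c\le C\sigma^{1-2\nu}\longrightarrow0 .
$$

For $\psi_c$ near $\psi_*$, the field therefore stays below $\psi_*+d$ as long as it increases. This excludes (O). It also excludes (W), in which $\psi\to\psi_0$.

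Cases (O) and (N) define disjoint, nonempty, open subsets of $(\psi_*,\psi_0)$. Some $\psi_c$ belongs to neither, and it gives (W). ∎

**Proof of Theorem 2(a).** Fix a short interval $J$. As $\beta\to\infty$,

$$
\sigma=\tfrac16\tan\psi\,\left[Y+O(\beta^{-2})\right].
$$

By (16), $\psi_*$ exists and $\psi_0-\psi_*=O(\beta^{-2})$. At this point $r_c\to Q$, $s\to1$ and $P\to Q^{-2}$. By (6),

$$
\Sigma_\psi\to-\frac{\phi_0}{3f''(0)}=\frac{m^2}{1+\phi_0}.
$$

Thus $\Sigma_\psi/P\to m^2r_Q^2<3/4$, and the Lemma applies. The least areal radius lies between $r(0)\cos\psi_0$ and $r(0)\cos\psi_*$, and both tend to $r_Q$. ∎

**Proof of Theorem 2(b).** Put $\epsilon=\beta^{-2}$. Choose $\delta$ so small that $f''<0$ on the allowed range of $\phi$. Below, constants depend only on $f$ and $Q$.

Suppose that a wormhole exists, symmetric about $x=0$, and normalize $A(0)=1$. By (17), $r'\ge0$ and $A'\ge0$ for $x\ge0$. By (18), $r\ge r(0)\ge Q/2$ for small $\delta$ and $\epsilon$. Equation (5) has the form

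$$
\tilde\Box w=Dw-j,\qquad D=-\frac{Y\tan\psi}{6w}\ge c_0>0,\qquad 0<j\le C\epsilon\,r^{-8}.
$$

Since $w\to0$ at both ends, the maximum principle gives $0\le w\le C\epsilon$. Consequently $r(0)=Q+O(\epsilon)$.

From (18) we get $Ar'^2\le1+C\epsilon^2r^2$. Using $A'r'\ge0$ and $r''\ge0$,

$$
\tilde\Box\,r^{-8}\le56\,Ar'^2\,r^{-10}\le\tfrac12c_0\,r^{-8}
$$

beyond a fixed radius. A multiple of $\epsilon r^{-8}$ is therefore a barrier there, and

$$
0\le w\le C\epsilon\,v^8\quad\text{everywhere}. \tag{23}
$$

Regard $K=r^4\Sigma$ as a function of $(v,\psi)$. Along the solution, (15), (16) and (23) imply

$$
|K|+|K_v|\le C\epsilon,\qquad K_\psi\ge m^2r_Q^2Q^2-C\epsilon,\qquad A_{\lambda\lambda}=2Q^2+O(\epsilon). \tag{24}
$$

In particular, $A\ge(Q^2-C\epsilon)\lambda^2$.

The coordinate $\lambda$ ranges over a finite interval, and $v$ vanishes linearly at its ends. Let $\Theta=\psi_\lambda$. Since $(A\Theta)_\lambda=K$ is bounded, $\Theta$ has limits at the ends, and (23) forces these limits to be zero.

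Differentiate $(A\Theta)_\lambda=K$, multiply by $\Theta$, and integrate by parts:

$$
\int\left[A\Theta_\lambda^2+\left(K_\psi-\tfrac12A_{\lambda\lambda}\right)\Theta^2\right]d\lambda=-\int K_v\,v_\lambda\,\Theta\,d\lambda . \tag{25}
$$

Let $\|\cdot\|$ be the norm of $L^2(d\lambda)$. The identity $\|\Theta\|^2=-2\int\lambda\Theta\Theta_\lambda\,d\lambda$ gives Hardy's inequality, $\|\lambda\Theta_\lambda\|^2\ge\frac14\|\Theta\|^2$. The first of Eqs. (19) gives

$$
\|v_\lambda\|^2=3\int\Theta^2v^2\,d\lambda\le C\|\Theta\|^2 .
$$

Inserting these bounds and (24) into (25), we find

$$
\left[Q^2\left(m^2r_Q^2-\tfrac34\right)-C\epsilon\right]\|\Theta\|^2\le0 .
$$

For small $\epsilon$ this forces $\Theta\equiv0$. Then $v$ is linear in $\lambda$ and vanishes at both ends, which is impossible. ∎

**Proof of Theorem 2(c).** Take $J=[0,\psi_0]$. Since $\sigma(0)=0$, the point $\psi_*$ exists. With $y=\phi/\phi_0$,

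$$
m^2=\frac{\phi_0(1+\phi_0)}{6a},\qquad Y=-3m^2(1-y)\cos^4\psi,\qquad |U|\le\frac{\phi_0^2}{8a}\le\frac{3m^2}{20}.
$$

We have $2bQ\ge16/5$. From $r_c^2\tilde\rho\ge1$ and $\tilde\rho\le Q^2/r^4$ we get $r_c\le Q$, and so $r_c^2|U|<1/10$. Equation (20) then gives $(s-1)/(s+1)<(11/32)^2<1/7$, that is, $s<4/3$. Hence, at $r=r_c$,

$$
P\ge\frac{\tilde\rho}{s}\ge\frac1{s\,r_c^2}>\frac{3}{4Q^2}.
$$

If $\psi_*=0$, then $\Sigma_\psi\le-\tilde T/6=(s-1)\tilde p_t/3<P/9$.

If $\psi_*>0$, write

$$
\Sigma=\tfrac16\sin\psi\cos^3\!\psi\,\left[\tau-3m^2(1-y)\right],\qquad \tau=\frac{4\beta^2(s-1)^2}{s}.
$$

The bracket vanishes at $\psi_*$. Moreover $\tau_\psi=2\tau\tan\psi\,(s+1)^2/s^2\le8\tau\tan\psi$. Therefore

$$
\Sigma_\psi\le m^2y\,[1+4\phi_0(1-y)]\le m^2\le\frac9{16Q^2}<\tfrac34P .
$$

In both cases (21) holds, and the Lemma applies. ∎

The trace of the source is essential. In the quadratic model with no matter, or with a Maxwell field, one has $\tilde\Box w=Dw$ with $D>0$. The maximum principle then gives $\phi\equiv\phi_0$, and there is no wormhole.

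In the Born-Infeld solutions, $r\cos\psi$ has a local maximum at $x=0$, so its least value is reached at mirror-image throats on either side. The threshold also has a simple meaning. The $AdS_2$ scaling dimension of the scalar obeys $\Delta(\Delta-1)=\Sigma_\psi/P$, so the second condition in (21) is $\Delta<3/2$.

## V. Conclusions

We have determined when hybrid metric-Palatini gravity, with a prescribed analytic $f$, a Minkowski vacuum and $f'(0)\ne0$, has static spherical wormholes without exotic matter. This happens precisely when $f$ is nonlinear and $f'(0)>0$. The NEC at the throat, obtained in [3], is then strengthened to all four energy conditions everywhere. The connection is smooth, there are no shells, and the exterior is exactly Schwarzschild. Neither $\phi_0$ nor the scalar mass needs a lower bound, so the result includes the weakly coupled, long-range regime that motivates the theory.

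With a Born-Infeld source, no function in the action is adjusted to the solution. In the quadratic model, wormholes exist for all charges from the Born-Infeld length up to a fixed fraction of the scalar Compton wavelength. For weak nonlinearity, $\sqrt3/(2m)$ is the sharp limiting radius of reflection-symmetric solutions near the vacuum.

These results have limits. For $\phi>0$ the scalar is a ghost in the Einstein frame, and Theorem 1(i) shows that this cannot be avoided. The throats of Sec. IV A are strongly redshifted, by a factor of order $k$. We have not studied stability, which fails for many ghost-supported wormholes [4,15]. The borderline cases $f'(0)=0$ and $m\,r_Q=\sqrt3/2$ also remain open, as does Theorem 2(b) without reflection symmetry.
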